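\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmCp}{Theorem C'}
\newtheorem*{corD}{Corollary D}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Stable models of monomial maps via Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wulcan proved that a monomial map whose matrix of exponents has
distinct real eigenvalues of the same sign is stable in every
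codimension on a suitable toric variety. We give an elementary proof.
The model comes from one Gram--Schmidt orthogonalization over $\Q$, and
the action on its cohomology is read off from the topological degree of
a monomial map. The argument extends to repeated eigenvalues. We also
give short proofs of their results on stabilizing iterates and on
degree sequences that satisfy no linear recurrence.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety with at worst quotient
singularities. A dominant rational map $f:X\dashrightarrow X$ acts by
pullback on $H^{2k}(X):=H^{2k}(X;\R)$, and it is called
\emph{$k$-stable} if $(f^n)^*=(f^*)^n$ on this space for all $n\geq1$.
Stability depends on the birational model, and a basic problem in
complex dynamics is to find a model on which it holds.

This note concerns the monomial maps
\[
f_A(z)=\Bigl(\prod_i z_i^{a_{i1}},\ldots,\prod_i z_i^{a_{im}}\Bigr),
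\qquad A=(a_{ij})\in M_m(\Z),
\]
which are rational self-maps of any toric compactification of
$T=(\C^*)^m$. We always take $f_A$ to be dominant, that is,
$\det A\neq0$, and we list the eigenvalues of $A$ so that
$|\mu_1|\geq\ldots\geq|\mu_m|$. Our aim is to simplify the proofs of
the following results of Lin and Wulcan \cite{LW}. The main one is
this.

\begin{thmA}
Suppose that the eigenvalues of $A$ are distinct, and either all
positive or all negative. Then $f_A$ is $k$-stable, for
$k=1,\ldots,m-1$ simultaneously, on some projective toric variety with
at worst quotient singularities.
\end{thmA}

A few more lines remove the word ``distinct''; see Theorem~A' in
Section~\ref{proofA}. We have not found that extension in the
literature. For high iterates, gaps between the moduli of the
eigenvalues suffice.

\begin{thmB}
There exist a projective toric variety $X$ with at worst quotient
singularities and an integer $\ell_0$ such that $f_A^\ell$ is
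$k$-stable on $X$ whenever $\ell\geq\ell_0$ and $|\mu_k|>|\mu_{k+1}|$.
\end{thmB}

The obstruction in the absence of a gap comes from the degrees
$\deg_k(f_A^n)$, where $\deg_k(f)$ is the integer by which $f^*$ acts
on $H^{2k}(\P^m)$.

\begin{thmC}
Let $1\leq k\leq m-1$. Suppose that
$|\mu_{k-1}|>|\mu_k|=|\mu_{k+1}|>|\mu_{k+2}|$, where inequalities
involving $\mu_0$ or $\mu_{m+1}$ are omitted, and that
$\mu_k/\mu_{k+1}$ is not a root of unity. Then no linear recurrence
with constant coefficients holds for $\deg_k(f_A^n)$.
\end{thmC}

\begin{corD}
Under the hypotheses of Theorem~C, there is no projective toric variety
with at worst quotient singularities on which $f_A$ is $k$-stable.
\end{corD}

These results were preceded by work of Favre \cite{Fa} in dimension
two, of Lin \cite{L3} in dimension three, and of Jonsson--Wulcan
\cite{JW} and Lin \cite{L1} in codimension one. Theorem~C originates
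with Hasselblatt--Propp \cite{HP} and Bedford--Kim \cite{BK}. More
recently, Nguyen \cite{Ng} has given conditions under which the
generating series of the degrees has a natural boundary. For general
$m$ and $k$ we know of no proofs of Theorems~A and~B other than those
in \cite{LW}.

We keep the starting point of \cite{LW}: a basis of $\Q^m$ determines a
toric variety, on which $f_A$ is $k$-stable if the $k\times k$-minors
of $A$ in that basis share a sign. Lin and Wulcan derive this from the
correspondence between divisors, polytopes and mixed volumes. To get a
suitable basis, they invoke the theorem of Barrett--Johnson \cite{BJ}
on the existence of strictly totally positive matrices with prescribed
spectrum, conjugate over $\R$, and perturb to a rational basis.

Both steps can be done by hand. We write the variety as a finite
quotient of $(\P^1)^m$, and then each intersection number needed is the
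topological degree of a monomial map. For the basis we take the
orthogonal polynomials of the counting measure on the spectrum of $A$.
They have rational coefficients, so nothing has to be perturbed and
strict positivity is not needed. In this basis $A$ is a Jacobi (that
is, tridiagonal) matrix, and the signs of its minors can be seen
directly. The complete proof of Theorem~A consists of
Lemmas~\ref{pullback}, \ref{stable}, \ref{tridiagonal}
and~\ref{jacobi}.

The linear algebra here is classical. The three-term recurrence is
that of orthogonal polynomials and of the Lanczos method \cite{La};
for tridiagonal realizations of polynomials see also \cite{Qu}. The
factorization of the minors of a Jacobi matrix is in Gantmacher--Krein
\cite{GK}, and Jacobi matrices are also the usual route to the theorem
of \cite{BJ}. What we add is the observation that, carried out over
$\Q$, this construction already gives the stable model.

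In Theorem~B, a Vandermonde determinant replaces both \cite{BJ} and the
Perron--Frobenius theorem. For Theorem~C we follow the strategy of
\cite{HP,BK,LW}, but use an ordinary triangulation instead of the mixed
subdivisions of Huber--Sturmfels, and the fact that a Laurent
polynomial ring has no zero divisors instead of the
Skolem--Mahler--Lech theorem.

\section{Monomial maps on toric varieties}\label{maps}

For $u\in\Z^m$ put $z^u=z_1^{u_1}\cdots z_m^{u_m}$. Then
$f_A(z)^u=z^{Au}$, so $f_A^n=f_{A^n}$. For any $C\in M_m(\Z)$,
\begin{equation}\label{topdeg}
f_C:T\to T\ \text{ has topological degree }\ |\det C|,
\end{equation}
where a non-dominant map has degree $0$. Indeed, the Smith normal form
reduces this to the case of a diagonal matrix.

Let $X\supset T$ be a projective toric variety with at worst quotient
singularities; its real cohomology satisfies Poincar\'e duality. Choose
a smooth toric modification $\pi:\widetilde X\to X$ for which
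$\tilde f=f_A\circ\pi$ is holomorphic. By definition
$f_A^*=\pi_*\tilde f^*$. Equivalently, $f_A^*$ is determined by the
intersection numbers
\begin{equation}\label{def}
f_A^*\alpha\cdot\beta=\tilde f^*\alpha\cdot\pi^*\beta,
\qquad \alpha\in H^{2k}(X),\quad \beta\in H^{2m-2k}(X).
\end{equation}

The letters $I=\{i_1<\ldots<i_k\}$ and $J=\{j_1<\ldots<j_k\}$ denote
subsets of $[m]=\{1,\ldots,m\}$, and $I^c=[m]\setminus I$. We write
$B_{IJ}$ for the minor of a matrix $B$ with rows $I$ and columns $J$.
These minors are the entries of $\Lambda^kB$, and
$\Lambda^k(BB')=(\Lambda^kB)(\Lambda^kB')$.

\section{Quotients of $(\P^1)^m$}\label{model}

Let $U\in\GL_m(\Q)$ and put $B=U^{-1}AU$. Multiplying $U$ by a positive
integer does not change $B$, so we may assume that its columns
$u_1,\ldots,u_m$ lie in $\Z^m$. Let $d=|\det U|$ and
$W=dU^{-1}\in M_m(\Z)$. The finite group $G=\ker f_W\subset T$ acts on
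$(\P^1)^m$ by coordinatewise multiplication. Set
\[
X_U=(\P^1)^m/G .
\]
This variety is normal and projective, with at worst quotient
singularities. It is a toric compactification of $T/G$, which we
identify with $T$ by means of $f_W$. (It is the variety of
\cite[Section~3]{LW}, described without its fan.) We need two of its
properties.

First, pullback to $(\P^1)^m$ is injective on real cohomology, as for
any quotient by a finite group \cite[Chapter~III]{Br}. Hence
\begin{equation}\label{dim}
\dim H^{2k}(X_U)\leq\tbinom mk .
\end{equation}
Second, $f_W(w)^{u_j}=w^{Wu_j}=w_j^d$. Thus the morphism
$w\mapsto w_j^d$ from $(\P^1)^m$ to $\P^1$ is $G$-invariant, and it
descends to a morphism $\phi_j:X_U\to\P^1$ extending the monomial
$z^{u_j}$. Let $h_j\in H^2(X_U)$ be the pullback by $\phi_j$ of the
class of a point, and let $h_I=\prod_{i\in I}h_i$.

The following formula is due to Lin \cite[Section~4]{L2} for
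$(\P^1)^m$ and to Lin--Wulcan \cite[Section~3]{LW} in general.

\begin{lma}\label{pullback}
The classes $h_I$ with $|I|=k$ form a basis of $H^{2k}(X_U)$, and
\[
f_A^*h_J=\sum_{|I|=k}|B_{IJ}|\,h_I .
\]
\end{lma}

\begin{proof}
Let $|I|=|J|=k$, and let $g:\widetilde X\to(\P^1)^m$ be the morphism
with components $\phi_j\circ\tilde f$ for $j\in J$ and $\phi_i\circ\pi$
for $i\in I^c$. The product $\tilde f^*h_J\cdot\pi^*h_{I^c}$ is the
pullback by $g$ of the class of a point, so it equals the degree of
$g$. On $T$, the map $g$ is monomial, with exponent vectors
$Au_j=\sum_i b_{ij}u_i$ for $j\in J$ and $u_i$ for $i\in I^c$. By
\eqref{topdeg} and \eqref{def},
\begin{equation}\label{count}
f_A^*h_J\cdot h_{I^c}
=\bigl|\det\bigl((Au_j)_{j\in J},(u_i)_{i\in I^c}\bigr)\bigr|
=d\,|B_{IJ}| .
\end{equation}
When $A$ is the identity, this reads $h_J\cdot h_{I^c}=d\,\delta_{IJ}$.
So the $h_J$ are linearly independent, and they form a basis by
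\eqref{dim}. Now \eqref{count} gives the coefficients of $f_A^*h_J$ in
this basis.
\end{proof}

\begin{lma}\label{stable}
If the $k\times k$-minors of $B=U^{-1}AU$ are all $\geq0$ or all
$\leq0$, then $f_A$ is $k$-stable on $X_U$.
\end{lma}

\begin{proof}
Write $\Lambda^kB=\pm L$, where $L$ has nonnegative entries. Then
$\Lambda^k(B^n)=\pm L^n$. By Lemma~\ref{pullback} applied to $A^n$, the
matrix of $(f_A^n)^*$ is $L^n$ for every $n\geq1$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

A matrix $B=(b_{ij})$ is \emph{tridiagonal} if $b_{ij}=0$ for
$|i-j|\geq2$.

\begin{lma}\label{tridiagonal}
If the entries and the principal minors of a tridiagonal matrix $B$ are
nonnegative, then so are all its minors.
\end{lma}

\begin{proof}
We use induction on the size $k$ of the minor $B_{IJ}$. We may assume
that $I\neq J$ and, after transposing, that $i_r<j_r$ for some $r$. If
$s\leq r\leq t$ and $s<t$, then $j_t-i_s\geq2$, so $b_{i_sj_t}=0$. The
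submatrix is therefore block triangular, with diagonal blocks of sizes
$r-1$, $1$ and $k-r$. Thus $B_{IJ}$ is the product of the entry
$b_{i_rj_r}$ and two smaller, possibly empty, minors.
\end{proof}

\begin{lma}\label{jacobi}
Let $\chi\in\Q[x]$ be monic with distinct positive roots
$\mu_1,\ldots,\mu_m$. There are monic $p_1,\ldots,p_m\in\Q[x]$, with
$\deg p_j=j-1$, such that the matrix $B$ of multiplication by $x$ on
$\Q[x]/(\chi)$ in the basis $p_j$ is tridiagonal, with nonnegative
entries and positive principal minors.
\end{lma}

\begin{proof}
Consider the inner product
\[
\langle p,q\rangle=\sum_{i=1}^m p(\mu_i)\,q(\mu_i)
\]
on $\R[x]/(\chi)$. Being symmetric in the roots, it is rational on
rational polynomials. Hence the Gram--Schmidt process, applied to
$1,x,\ldots,x^{m-1}$ without normalizing, gives an orthogonal basis of
monic polynomials $p_1,\ldots,p_m\in\Q[x]$.

The matrix with entries $s_{ij}=\langle p_i,xp_j\rangle$ is symmetric.
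It is positive definite, since
$\langle p,xp\rangle=\sum\mu_ip(\mu_i)^2>0$ for $p\neq0$ in
$\R[x]/(\chi)$. For $j<m$, the polynomial $xp_j-p_{j+1}$ lies in the
span of $p_1,\ldots,p_j$. So for $i>j$ we have
$s_{ij}=\langle p_i,p_{j+1}\rangle$, which is positive if $i=j+1$ and
zero otherwise. Thus $(s_{ij})$ has the three stated properties. So
does $B$, because $b_{ij}=s_{ij}/\langle p_i,p_i\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the eigenvalues are positive. The characteristic
polynomial $\chi$ of $A$ has simple roots, so $A$ is similar over $\Q$
to multiplication by $x$ on $\Q[x]/(\chi)$. By Lemmas~\ref{jacobi}
and~\ref{tridiagonal}, there is $U\in\GL_m(\Q)$ such that all minors of
$U^{-1}AU$ are nonnegative. If the eigenvalues are negative, choose $U$
in this way for $-A$; then the nonzero $k\times k$-minors of $U^{-1}AU$
have sign $(-1)^k$. In both cases $f_A$ is $k$-stable on $X_U$ for
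every $k$, by Lemma~\ref{stable}.
\end{proof}

\begin{ex}
For $\chi=x^3-6x^2+9x-1$ the basis is $1$, $x-2$, $x^2-\frac72x+1$, and
\[
B=\begin{bmatrix}2&2&0\\ 1&3/2&3/4\\ 0&1&5/2\end{bmatrix}.
\]
\end{ex}

A matrix with a repeated eigenvalue is never similar to a strictly
totally positive one. Since we only need nonnegative minors, we can
nevertheless allow arbitrary Jordan blocks.

\begin{thmAp}
The conclusion of Theorem~A holds whenever the eigenvalues of $A$ are
all positive or all negative.
\end{thmAp}

\begin{proof}
As above, it suffices to show that a rational matrix with positive
eigenvalues is similar over $\Q$ to one satisfying the hypotheses of
Lemma~\ref{tridiagonal}. These hypotheses pass to direct sums. By the
rational canonical form, we need only treat multiplication by $x$ on
$\Q[x]/(\psi^e)$, where $\psi$ is monic and irreducible, of degree $r$
say, with positive roots.

These roots are distinct, so Lemma~\ref{jacobi} applies to $\psi$ and
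gives $p_1=1,p_2,\ldots,p_r$ and $B$. In $\Q[x]$ we have
\[
xp_j=\sum_i b_{ij}p_i\quad(j<r),\qquad xp_r=\sum_i b_{ir}p_i+\psi p_1 .
\]
Take the basis $\psi^ap_j$, $0\leq a<e$, ordered by degree. The
resulting matrix has $e$ copies of $B$ along the diagonal, and its only
other nonzero entries are ones on the subdiagonal, joining consecutive
copies. It is tridiagonal with nonnegative entries. It is also block
triangular, so its principal minors are products of principal minors
of $B$.
\end{proof}

\section{Proof of Theorem B}\label{proofB}

\begin{lma}\label{open}
The open set $\Omega$ of all $Y\in\GL_m(\R)$ such that $Y_{I[k]}>0$ and
$(Y^{-1})_{[k]I}>0$, for all $k$ and all $|I|=k$, is nonempty.
\end{lma}

\begin{proof}
Let $Q$ be the orthogonal matrix obtained by applying the Gram--Schmidt
process to the columns of $V=(i^{\,j-1})_{i,j=1}^m$. Then $Q$ is $V$
times an upper triangular matrix with positive diagonal. So $Q_{I[k]}$
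is a positive multiple of the Vandermonde determinant
$V_{I[k]}=\prod_{r<s}(i_s-i_r)>0$. Since $Q^{-1}$ is the transpose of
$Q$, we get $Q\in\Omega$.
\end{proof}

Such orthogonal matrices are familiar from the theory of totally
positive flags; see \cite{BlK}.

\begin{proof}[Proof of Theorem B]
Write $A=RCR^{-1}$ over $\R$, where $C$ is block diagonal with one
block for each modulus of an eigenvalue, in decreasing order. By
Lemma~\ref{open} and the density of $\GL_m(\Q)$ in $\GL_m(\R)$, there
is $U\in\GL_m(\Q)$ with $Y:=U^{-1}R\in\Omega$. Then
$B=U^{-1}AU=YCY^{-1}$.

Suppose that $|\mu_k|>|\mu_{k+1}|$. Then $C$ preserves the span of the
first $k$ standard basis vectors and the span of the last $m-k$. Hence
$\Lambda^kC$ multiplies $e_1\wedge\cdots\wedge e_k$ by the nonzero real
number $\mu=\mu_1\cdots\mu_k$, and it preserves the span of the other
vectors $e_{i_1}\wedge\cdots\wedge e_{i_k}$. Its eigenvalues there are
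the products $\mu_{i_1}\cdots\mu_{i_k}$ with $I\neq[k]$, all of modulus
less than $|\mu|$. So the $([k],[k])$-entry of
$\mu^{-\ell}\Lambda^kC^\ell$ is $1$, and its other entries tend to $0$.
It follows that
\[
\lim_{\ell\to\infty}\mu^{-\ell}(B^\ell)_{IJ}=Y_{I[k]}\,(Y^{-1})_{[k]J}>0
\]
for all $I,J$. Thus for all large $\ell$ the $k\times k$-minors of
$B^\ell$ share a sign, and $f_A^\ell$ is $k$-stable on $X_U$ by
Lemma~\ref{stable}. As $U$ does not depend on $k$, and there are
finitely many $k$, the theorem follows.
\end{proof}

\section{Degree sequences}\label{degrees}

Let $X$ be a projective toric variety with at worst quotient
singularities, let $D$ be an ample divisor on $X$, and set
$\deg_{D,k}(f_A)=f_A^*[D]^k\cdot[D]^{m-k}$. We prove Theorem~C in the
following more general form, also due to Lin and Wulcan. Theorem~C is
the case of a hyperplane in $\P^m$.

\begin{thmCp}
Under the hypotheses of Theorem~C, no linear recurrence with constant
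coefficients holds for $\deg_{D,k}(f_A^n)$.
\end{thmCp}

This implies Corollary~D. Indeed, if $f_A$ is $k$-stable on $X$, then
$\deg_{D,k}(f_A^n)=(f_A^*)^n[D]^k\cdot[D]^{m-k}$, which satisfies a
linear recurrence by the Cayley--Hamilton theorem.

\subsection{Degrees and minors}

Only here do we use mixed volumes. We may take $D$ to be $T$-invariant.
Its polytope $P\subset\R^m$ has nonempty interior, and the standard
formula for toric intersection numbers gives
\begin{equation}\label{mixed}
\deg_{D,k}(f_A)=m!\,\Vol\bigl(AP[k],P[m-k]\bigr);
\end{equation}
see \cite[p.~79]{O} and \cite[Proposition~4.1]{FW}. Here
$\binom mk\Vol(AP[k],P[m-k])$ is the coefficient of $t^{m-k}$ in the
polynomial $\Vol(AP+tP)$, $t>0$. Mixed volumes are monotone and
translation invariant in each argument, and the mixed volume of the
segments $[0,a_1],\ldots,[0,a_m]$ is $|\det(a_1,\ldots,a_m)|/m!$; see
\cite[Chapter~5]{Sch}.

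Part (i) below is essentially in \cite{FW,L2}, and part (ii) is in
\cite[Section~6]{LW} with a different proof.

\begin{lma}\label{forms}
There are $c>0$ and a finite set $\Phi$ of linear forms on
$\End(\Lambda^k\R^m)$, depending only on $P$ and $k$, such that for
every $A$:
\begin{enumerate}
\item[(i)] $\deg_{D,k}(f_A)\geq c\,|A_{IJ}|$ whenever $|I|=|J|=k$;
\item[(ii)] $\deg_{D,k}(f_A)=\varphi(\Lambda^kA)$ for some
$\varphi\in\Phi$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) For some $\varepsilon>0$, the polytope $P$ contains a translate of
each segment $[0,\varepsilon e_i]$. In \eqref{mixed}, replace the copies
of $AP$ by the segments $[0,\varepsilon Ae_j]$, $j\in J$, and the copies
of $P$ by the segments $[0,\varepsilon e_i]$, $i\in I^c$. This gives
the lower bound $\varepsilon^m|A_{IJ}|$.

(ii) Let $v_1,\ldots,v_N$ be the vertices of $P$. For $t>0$,
triangulate $AP+tP$ using its vertices, which are among the points
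$Av_i+tv_j$. This expresses $m!\,\Vol(AP+tP)$ as a sum of at most
$N^{2(m+1)}$ terms
\[
\pm\det(Aa_1+ta_1',\ldots,Aa_m+ta_m'),
\]
where each $a_r$ and $a_r'$ is a difference of two vertices of $P$.
There are only finitely many such formal sums. Given $A$, one of them
is therefore valid for infinitely many $t$, and hence as an identity of
polynomials in $t$. Compare the coefficients of $t^{m-k}$. On one side
we get $\binom mk\deg_{D,k}(f_A)$. On the other we get a signed sum of
determinants with $k$ columns $Aa_r$ and $m-k$ columns $a_r'$. This is
a linear form in $\Lambda^kA$ that depends only on the formal sum.
\end{proof}

\subsection{Proof of Theorem C'}

Suppose that $\alpha_n=\deg_{D,k}(f_A^n)$ satisfies a linear
recurrence. The sequences $\varphi(\Lambda^kA^n)$, $\varphi\in\Phi$,
satisfy one too. So for large $n$ each of these sequences is a finite
sum $\sum p_\gamma(n)\gamma^n$, with polynomials $p_\gamma$ and
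$\gamma\in\C^*$. The numbers $\gamma$ that occur generate a finitely
generated group $\Gamma$. Choose $\nu\geq1$ so that
$\{\gamma^\nu\mid\gamma\in\Gamma\}$ is free abelian, with basis
$\gamma_1,\ldots,\gamma_r$.

Identify sequences that agree for large $n$. The sequences
$n^a\gamma^n$, for distinct pairs $(a,\gamma)$, are then still linearly
independent. Hence the sequences $n,\gamma_1^{\pm n},\ldots,
\gamma_r^{\pm n}$ generate a $\C$-algebra isomorphic to the integral
domain $\C[x,y_1^{\pm1},\ldots,y_r^{\pm1}]$. By
Lemma~\ref{forms}\,(ii), in this algebra
\[
\prod_{\varphi\in\Phi}\bigl(\alpha_{\nu n}-\varphi(\Lambda^kA^{\nu n})\bigr)=0 .
\]
So there is a single $\varphi$ with
$\alpha_{\nu n}=\varphi(\Lambda^kA^{\nu n})$ for all large $n$.

The pair $\{\mu_k,\mu_{k+1}\}$ is invariant under complex conjugation,
and $\mu_k/\mu_{k+1}\neq\pm1$, so $\mu_{k+1}=\bar\mu_k$. The product
$\mu_1\cdots\mu_{k-1}$ is real. Thus $\mu=\mu_1\cdots\mu_k$ and
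$\bar\mu$ are simple eigenvalues of $\Lambda^kA$, and all the others
have smaller modulus. With $\zeta=(\mu/|\mu|)^\nu$ we obtain
\[
|\mu|^{-\nu n}\alpha_{\nu n}=c_1\zeta^n+c_2\bar\zeta^{\,n}+o(1)
\]
for some constants $c_1,c_2$. Since $\zeta^2=(\mu_k/\mu_{k+1})^\nu\neq1$,
we have $\zeta\neq1$, so the Ces\`aro means of the right-hand side tend
to $0$. On the other hand, $\Lambda^kA^{\nu n}$ has spectral radius
$|\mu|^{\nu n}$, and so it has an entry of modulus at least
$|\mu|^{\nu n}/\binom mk$. By Lemma~\ref{forms}\,(i), the left-hand side
is at least $c/\binom mk$ for every $n$. This is a contradiction. \qed

\end{document}
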